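\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Dyonic Dilaton Black Hole Has the Least Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Tolman energy of a non-extremal static dyonic dilaton black hole is a sharp lower bound for the energy of all time-symmetric or maximal initial data with the same horizon area, charges and boundary value of the dilaton. No symmetry is assumed and the horizon may be disconnected. The bound holds for the energy within a round sphere and for the total energy, where it is a Penrose inequality with equality only for the static black hole. It is valid for every dilaton coupling $0<a\le1$, although for $a<1$ the black hole is in general not known in closed form. For every $a>1$ we prove it in an explicit range away from extremality and show that it can fail near extremality.
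\end{abstract}

\section{INTRODUCTION}

The gravitational field has no tensorial energy density, so the energy of a region has to be read off from its boundary. The energy-momentum complexes do this by means of superpotentials, which Chang, Nester and Chen \cite{CNC} identified with Hamiltonian boundary terms. They have been evaluated on many exact solutions. Much less is known about how these values compare with the energy of other configurations.

Virbhadra and Parikh \cite{VP}, Chamorro and Virbhadra \cite{CV} and Xulu \cite{Xu} found the energy distribution of the singly charged dilaton black holes of \cite{GM,GHS}. For the dyonic solution, in the form given by Cheng, Lin and Hsu (CLH) \cite{CLH}, Yang, Yeh, Hsu and Lee \cite{YYHL} used Einstein's complex and Radinschi \cite{Rad} used Tolman's. Both obtained
\begin{equation}\label{rad}
E(r)=M+\frac{M\lambda^2}{r^2}-\frac1{2\sqrt{r^2+\lambda^2}}\Big[\frac{\beta\lambda^2}{r^2}+\lambda^2+\beta\Big],
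\end{equation}
where $\beta=Q^2+P^2$ and $\lambda=(Q^2-P^2)/2M$. Here the asymptotic value of the dilaton is absorbed into the electric and magnetic charges $Q$ and $P$. Formula (\ref{rad}) concerns static spherical solutions at the coupling $a=1$. For unequal charges, closed-form dyons are known only at $a=0,1,\sqrt3$, and other couplings have been studied by series and numerical methods \cite{PTW,GGLP,CCPS}.

Huisken and Ilmanen \cite{HI} and Bray \cite{Bray} proved that the Schwarzschild solution has the least mass for a given horizon area. Khuri, Weinstein and Yamada \cite{KWY} proved the corresponding Einstein--Maxwell statement for any number of horizons, and a recent preprint \cite{OAI} extends it to arbitrary slices. Miao \cite{Miao} obtained a version for bounded regions, and Chen and McCormick \cite{CM} obtained charged ones. These results have no dilaton. With a dilaton there are Bogomolny bounds \cite{KLOPV,GKLTT}, which do not involve the area, and Gibbons \cite{Gib} discussed area bounds with scalar fields by means of the inverse mean curvature flow. We know of no earlier sharp Penrose inequality for dilaton dyons without symmetry.

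In this paper we show that (\ref{rad}) is the least energy that a sphere can contain, given the horizon area, the charges and the dilaton on the sphere. We prove the same for the static dyon at every coupling $0<a\le1$, and for the total energy we also settle the case of equality. The value $a=1$ is the exact threshold beyond which the bound on the total energy ceases to hold for all charges. We use units $G=1$ with unit speed of light, and Latin indices run from $1$ to $3$. Reversing the signs of the fields if necessary, we take $Q,P>0$.

\section{THE LEAST ENERGY IN TOLMAN'S PRESCRIPTION}

\subsection{The static solutions}

The Lagrangian is $R-2(\partial\phi)^2-e^{-2a\phi}F^2$, with $a>0$. In the standard parametrization \cite{FGK}, a static spherical non-extremal black hole has the line element
\begin{equation}\label{static}
ds^2=-N^2dt^2+N^2r^4d\tau^2+r^2d\Omega^2,\qquad N=e^{U},\quad r=\frac{c\,e^{-U}}{|\sinh c\tau|},
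\end{equation}
where $c>0$ is a constant and $-\infty<\tau<0$. We denote its dilaton by $\phi_*(\tau)$ and put $p=Qe^{U+a\phi_*}$, $q=Pe^{U-a\phi_*}$. The field equations are
\begin{equation}\label{ode}
\ddot U=p^2+q^2,\qquad \ddot\phi_*=a(p^2-q^2),\qquad \dot U^2+\dot\phi_*^2=p^2+q^2+c^2 .
\end{equation}
At infinity $U(0)=\phi_*(0)=0$. At the horizon $\tau\to-\infty$ the functions $U-c\tau$ and $\phi_*$ have finite limits, and $r$ tends to the horizon radius $\rho$. The mass is $M=\dot U(0)$.

We introduce the potentials
\[
\Phi=Q\int_{-\infty}^\tau e^{2U+2a\phi_*}d\tau,\qquad \Psi=P\int_{-\infty}^\tau e^{2U-2a\phi_*}d\tau,
\]
and write $X=Q\Phi/p$, $Y=P\Psi/q$. Integrating (\ref{ode}) once gives
\begin{equation}\label{first}
\dot U=c+pX+qY,\qquad \dot\phi_*=a(pX-qY),\qquad M=c+Q\Phi(0)+P\Psi(0).
\end{equation}
The function
\[
u_*(\tau)=e^{(U-c\tau)/2}
\]
therefore increases strictly from $u_0=\sqrt{2c/\rho}$ to $1$. Multiplying the spatial metric in (\ref{static}) by $u_*^4$ gives the Schwarzschild slice of mass $c$, with area radius $u_*^2r$ and lapse $e^{c\tau}$.

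We call the parameters \emph{admissible} if
\begin{equation}\label{adm}
\rho^2>2QP,\qquad\text{and either}\quad a\le1\quad\text{or}\quad \rho\ge\sqrt2\,a\max(Q,P).
\end{equation}

\begin{lemma}\label{L1}
A solution with parameters $(\rho,Q,P)$ exists exactly when $\rho^2>2QP$, and it is unique. It has $\dot r>0$. If $Q=P$ then $\phi_*=0$, and otherwise $\dot\phi_*$ never vanishes. If the parameters are admissible, then
\begin{equation}\label{XY}
a^2(X^2+Y^2)<1\qquad\text{for all }\tau<0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\sigma=c\tau$, $W=2\log(u_*/u_0)$, $\chi=\phi_*+\frac1{2a}\log(Q/P)$ and $\kappa=8QP/\rho^2$. The first two equations in (\ref{ode}) become
\[
W''=\kappa e^{2\sigma+2W}\cosh2a\chi,\qquad \chi''=a\kappa e^{2\sigma+2W}\sinh2a\chi,
\]
with $W,W',\chi'\to0$ and $\chi\to\chi_H$ as $\sigma\to-\infty$. The third equation is their first integral. We need $\chi(0)=\frac1{2a}\log(Q/P)$, after which $c=\frac12\rho e^{-W(0)}$.

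Integrating twice gives Volterra equations. By contraction they have a unique solution near $-\infty$, depending continuously on $\chi_H$. The function $\chi$ has the sign of $\chi_H$, so by symmetry we may take $Q\ge P$ and $\chi_H\ge0$. The right-hand sides then increase with $W$ and $\chi$. Hence $W$ and $\chi$ increase with $\chi_H$, the latter strictly.

For $\chi_H=0$ the solution is $\chi=0$, $W=-\log(1-\frac\kappa4e^{2\sigma})$, which reaches $\sigma=0$ exactly when $\kappa<4$. So no solution reaches $\sigma=0$ if $\kappa\ge4$, while for $\kappa<4$ those that do form an interval $0\le\chi_H<\chi_1$. We claim that $\chi(0)\to\infty$ as $\chi_H\to\chi_1$. If $\chi_1=\infty$, this follows from $\chi(0)\ge\chi_H$. Otherwise the solution starting from $\chi_1$ blows up at some $\sigma\le0$. Its $\chi$ is unbounded because $\chi''\ge a\tanh(2a\chi_1)W''$, and the claim follows from continuous dependence and $\chi'\ge0$. Thus $\chi(0)$ takes each nonnegative value exactly once. Also $\chi'>0$ when $\chi_H>0$.

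Next regard $f=e^{-W}$ as a function of $z=e^{2\sigma}\in[0,1]$. The first integral gives $4z^2f_{zz}=-\chi'^2f$, so $f$ is concave. Since $r=\rho f/(1-z)$ and $f+(1-z)f_z\ge f(1)>0$, we get $\dot r>0$. Comparing $f$ with its chord on $[0,z]$ gives
\[
e^{-U}\int_{-\infty}^\tau e^{2U}d\tau=\frac{f}{\rho\sqrt z}\int_0^z\frac{dz}{f^2}\le\frac{\sqrt z}\rho .
\]
Now $\phi_*$ is nondecreasing, $\phi_*\le0$, and $Pe^{-2a\phi_*}\le Q$ because $\chi\ge0$. Hence $X,Y\le Q\sqrt z/\rho$, which proves (\ref{XY}) when $\rho\ge\sqrt2\,aQ$.

For $a\le1$ we use instead
\[
\dot X=p\,[1-(1+a^2)X^2]-cX-(1-a^2)qXY .
\]
Since $X\to0$ at the horizon, $X^2$ can never reach $1/(1+a^2)$. The same holds for $Y$, and so $a^2(X^2+Y^2)<2a^2/(1+a^2)\le1$.
\end{proof}

We call this solution the \emph{static dyon} and write $M_a(\rho,Q,P)$ for its mass.

\subsection{The initial data and their energy}

By \emph{data} we mean a connected oriented three-manifold $\M$ with a smooth metric $g$, a dilaton $\phi$, and divergence-free vector fields $D$ (the electric displacement) and $B$, such that the scalar curvature of $g$ satisfies
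\begin{equation}\label{ec}
R\ge8V,\qquad 4V=|\nabla\phi|^2+e^{2a\phi}|D|^2+e^{-2a\phi}|B|^2 .
\end{equation}
The Hamiltonian constraint implies (\ref{ec}) on every maximal slice, also in the presence of neutral matter of nonnegative energy density.

The inner boundary of $\M$ is the horizon $\Sigma$. It is a closed minimal surface of area $4\pi\rho^2$, possibly disconnected, and no surface enclosing it has smaller area. We call it \emph{outermost} if its components are the only connected closed minimal surfaces in $\M$. The fluxes of $D$ and $B$ through $\Sigma$ are $4\pi Q$ and $4\pi P$. Normals $\nu$ always point away from the black holes. We consider two cases.
\begin{itemize}
\item[(i)] $\M$ is complete with one asymptotically flat end. There $g_{ij}-\delta_{ij}$ and $\phi$ are $O_3(|x|^{-1})$, $D$ and $B$ are $O_2(|x|^{-2})$, and $R=O(|x|^{-3-\alpha})$ for some $\alpha>0$.
\item[(ii)] $\M$ is compact. Its outer boundary $S$ is isometric to a round sphere of radius $r>\rho$ and has mean curvature $H>0$, not necessarily constant.
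\end{itemize}

For a line element $-N^2dt^2+g_{ij}dx^idx^j$, Tolman's superpotential \cite{Tol} and energy reduce to
\[
U_0^{\;0i}=-\frac N{2\sqrt{\det g}}\,\partial_jT^{ij},\quad T^{ij}=\det g\;g^{ij},\qquad E=\frac1{8\pi}\oint U_0^{\;0i}n_i\,dS,
\]
with $n_i=x_i/|x|$. In case (i), with $N\to1$, the total energy is the ADM mass $m$.

In case (ii) we fix the quasi-Cartesian coordinates as follows. We identify $S$ isometrically with $|x|=r$ and take the radial lines orthogonal to the coordinate spheres, with $|\partial_r|=v=2/(rH)$ on $S$. The area element of these spheres is then Euclidean to first order off $S$. In spherical symmetry this is the choice made in \cite{Rad}. On $S$ we have $T^{rr}=1$ and $\partial_rT^{rr}=0$, and the tangential trace of $T$ is $2v^2$. Hence $n_i\partial_jT^{ij}=2(1-v^2)/r$ and
\begin{equation}\label{ES}
E(S)=\frac1{8\pi r}\oint_SN\Big(\frac2{rH}-\frac{rH}2\Big)dS .
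\end{equation}
For the static dyon $rH/2=\dot r/(Nr^2)$, and (\ref{first}) gives
\begin{equation}\label{Estar}
E_*(r)=\frac{Nr}2\Big(\frac1{k_*}-k_*\Big),\qquad k_*=e^{c\tau}-\frac{Q\Phi+P\Psi}{Nr}.
\end{equation}

We shall use the uncharged Penrose inequality in the following form.

\medskip
\noindent\textbf{(P)} \emph{Let $\tilde g$ be a metric of nonnegative scalar curvature with minimal inner boundary. It may have a corner along a surface enclosing that boundary, provided the induced metrics and mean curvatures from the two sides agree. Suppose that every surface enclosing the inner boundary has area at least $16\pi c^2$. If $\tilde g$ is asymptotically flat, its mass is at least $c$. If instead the manifold is compact, with a round outer boundary of radius $\tilde r>2c$ and $\tilde H>0$, then}
\[
\tilde k:=\frac1{8\pi\tilde r}\oint\tilde H\,d\tilde S\le\tilde n:=\sqrt{1-2c/\tilde r}.
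\]

The first assertion is Bray's theorem \cite{Bray}, applied outside a least-area enclosure. The corner is removed by an approximation under which the metrics converge uniformly and the masses converge; see \cite[Lemma 4]{Miao} and \cite[Appendix A]{MM}. The second is reduced to the first in \cite[Section 3]{Miao}. One attaches the scalar-flat extension of Shi and Tam \cite{ST}, which does not lower the enclosing area and has mass at most $c+\tilde r\tilde n(\tilde n-\tilde k)$. Bray's theorem also says that a smooth asymptotically flat $\tilde g$ as in (P), with boundary area $16\pi c^2$ and mass $c$, is a Schwarzschild slice.

\subsection{A conformal deformation}

We fix data with admissible parameters, and the static dyon with the same parameters. In case (i) we put $\tau_1=0$. In case (ii) we let $\tau_1$ label the sphere of radius $r$ in the static dyon, and we assume that $\phi=\phi_*(\tau_1)$ on $S$. We write $u_1,\Phi_1,\Psi_1$ for the values of $u_*,\Phi,\Psi$ at $\tau_1$.

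Our aim is to imitate the factor $u_*$, which turns the static dyon into a Schwarzschild slice. We need a conformal factor that does not fall below $u_0$ and removes the energy $Q\Phi_1+P\Psi_1$. Conformal factors modelled on a static solution are familiar from uniqueness proofs \cite{MuA}. The identity below is an instance of Weierstrass's method of fields of extremals, the field being generated by constant shifts of the dilaton.

Let $u\le1$ be a $C^1$ function. On the set $\{u>u_0\}$ we define $\tau$ by $u=u_*(\tau)$, so that all static quantities, including $N$, become functions on this set. We put
\[
s=\phi-\phi_*(\tau),\qquad \eta=e^{c\tau}u,\qquad \hat\Phi=e^{as}\Phi(\tau),\qquad \hat\Psi=e^{-as}\Psi(\tau).
\]

\begin{lemma}\label{L2}
The function $I=\nabla\eta\cdot\nabla u+V\eta u$ satisfies $I\ge NV$ and
\begin{equation}\label{id}
4I=2D\cdot\nabla\hat\Phi+2B\cdot\nabla\hat\Psi+NZ,
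\end{equation}
where
\begin{align*}
Z={}&[1-a^2(X^2+Y^2)]\,|\nabla s|^2+|e^{a\phi}D-p\nabla\tau-aX\nabla s|^2\\
&+|e^{-a\phi}B-q\nabla\tau+aY\nabla s|^2\ \ge0 .
\end{align*}
\end{lemma}

\begin{proof}
We have $\eta u=N$ and $4\nabla\eta\cdot\nabla u=N(\dot U^2-c^2)|\nabla\tau|^2\ge0$. Moreover
\[
\nabla\hat\Phi=Ne^{a\phi}(p\nabla\tau+aX\nabla s),\qquad \nabla\hat\Psi=Ne^{-a\phi}(q\nabla\tau-aY\nabla s).
\]
Complete the squares in $D$ and $B$. What remains of $(4I-2D\cdot\nabla\hat\Phi-2B\cdot\nabla\hat\Psi)/N$ is
\[
(\dot U^2-c^2)|\nabla\tau|^2+|\dot\phi_*\nabla\tau+\nabla s|^2-|p\nabla\tau+aX\nabla s|^2-|q\nabla\tau-aY\nabla s|^2 .
\]
The coefficient of $|\nabla\tau|^2$ vanishes by (\ref{ode}), and that of $\nabla\tau\cdot\nabla s$ vanishes by (\ref{first}). The sign of $Z$ follows from (\ref{XY}).
\end{proof}

Integrating (\ref{id}) over $\M$ would leave an uncontrolled term on $\Sigma$. To remove it we attach a long cylinder behind the horizon, warped by a first eigenfunction like the collars of Mantoulidis and Schoen \cite{MS}.

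Since $\Sigma$ minimizes area among enclosing surfaces, each of its components is stable. Let $\psi>0$ be a first eigenfunction of the stability operator on each component, and let $K_\Sigma$ be the Gauss curvature. The Gauss equation gives $-\Delta_\Sigma\psi+K_\Sigma\psi\ge\frac12R\psi$. On $\{-L\le\xi\le0\}\times\Sigma$ we set
\[
g=\psi^2d\xi^2+g_\Sigma,\quad \phi=\phi|_\Sigma,\quad D=(D\cdot\nu)|_\Sigma\,\psi^{-1}\partial_\xi,\quad B=(B\cdot\nu)|_\Sigma\,\psi^{-1}\partial_\xi .
\]
The scalar curvature is $2K_\Sigma-2\Delta_\Sigma\psi/\psi\ge R|_\Sigma$, while $V\le V|_\Sigma$. So (\ref{ec}) holds on the cylinder.

Gluing $\xi=0$ to $\Sigma$ gives a manifold $\M_L$. Its metric is Lipschitz if we continue $\xi$ into $\M$ as the distance from $\Sigma$ divided by $\psi$. The surface $\Sigma$ is minimal from both sides, and $D$ and $B$ are weakly divergence-free. Collapsing the cylinder onto $\Sigma$ does not increase areas, so enclosing surfaces still have area at least $4\pi\rho^2$.

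We call a smooth function $0<b\le u_0$ on $\M$ a \emph{floor} if $b-u_0$ has compact support and vanishes to infinite order on $\Sigma$, and every enclosing surface has area at least $16\pi c^2$ in the metric $b^4g$. We extend $b$ to the cylinder by $u_0$. The constant $b=u_0$ is a floor, and it is the only one needed before Section \ref{equal}.

Let $\Lambda=u_0V+\Lambda_0$, where $\Lambda_0\ge|\Delta b|$ is smooth with compact support on $\M$ and zero on the cylinder. Let $\gamma$ be a smooth nonincreasing function, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. For small $\eps>0$ we solve the penalized obstacle problem
\begin{equation}\label{pde}
\Delta u=Vu-\Lambda\,\gamma\Big(\frac{u-b}\eps\Big)\ \text{ on }\M_L,\qquad \partial_\nu u=0\ \text{ at }\xi=-L,
\end{equation}
with $u=u_1$ at infinity or on $S$.

The right-hand side is nondecreasing in $u$, the function $b-\eps$ is a subsolution, and $u_1$ is a supersolution. Hence there is a unique solution, and
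\[
b-\eps\le u\le u_1,\qquad \Delta u\le Vu,\qquad \Delta u=Vu\ \text{ where }u\ge b .
\]
In case (i) it is obtained by exhaustion, using the lower barrier $u_-$ that solves $\Delta u_-=Vu_-$ on $\M$, vanishes on $\Sigma$ and tends to $1$. This barrier does not depend on $\eps$, $L$ or $b$. By elliptic regularity $u$ is in $W^{2,4}_{\rm loc}\subset C^1$, with local bounds independent of $\eps$ and $L$, and it is smooth up to $\Sigma$ from each side. In case (i), $u-1=O_2(|x|^{-1})$.

The metric $\tilde g=u^4g$ has scalar curvature $u^{-5}(Ru-8\Delta u)\ge0$. Its inner boundary is minimal, and its two mean curvatures along $\Sigma$ agree because $u$ is $C^1$. Since $u\ge b-\eps$, it satisfies the hypotheses of (P) with $c$ replaced by
\[
c_\eps=(1-\eps/\min b)^2c .
\]
The energy removed by the deformation is measured by the flux
\[
\F=\frac1{2\pi}\oint\eta\,\partial_\nu u\,dS ,
\]
taken at infinity or over $S$. Let $\theta$ equal $1$ on $\M$ and $1+\xi/L$ on the cylinder.

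\begin{lemma}\label{L3}
We have $\F\ge0$, and there is a constant $C$ independent of $\eps$ and $L$ such that
\begin{equation}\label{flux}
\F\ge Q\Phi_1+P\Psi_1+\frac1{8\pi}\int_{u>u_0}\theta NZ-C\sqrt{\F/L}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta$ be a smooth nondecreasing function that vanishes near $(-\infty,u_0]$ and equals $1$ near $u_1$. Multiplying (\ref{pde}) by $\zeta(u)\eta$ and integrating by parts gives
\[
2\pi\F=\int\big[\zeta(u)I+\zeta'(u)\eta|\nabla u|^2\big].
\]
Letting $\zeta$ increase to the indicator function of $(u_0,\infty)$, we obtain
\begin{equation}\label{Ibound}
2\pi\F\ge\int_{u>u_0}I\ge\int_{u>u_0}NV .
\end{equation}

Extend $\hat\Phi$ and $\hat\Psi$ by zero to $\{u\le u_0\}$. As $\tau\to-\infty$, the derivatives $\dot\Phi,\dot\Psi,\dot\phi_*$ are $O(e^{2c\tau})$, and $\dot u_*$ is bounded below by a positive multiple of $e^{2c\tau}$. So the extensions are locally Lipschitz. Since $s=0$ on the outer boundary and $\theta=0$ on the inner one, Gauss's theorem gives
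\[
\int\theta\,(D\cdot\nabla\hat\Phi+B\cdot\nabla\hat\Psi)=4\pi(Q\Phi_1+P\Psi_1)-\int(\hat\Phi D+\hat\Psi B)\cdot\nabla\theta .
\]
The dilaton is bounded and $\Phi,\Psi=O(N^2)$, so $|\hat\Phi D+\hat\Psi B|^2\le CNV$. Also $\int|\nabla\theta|^2=O(1/L)$. By (\ref{Ibound}) and the Cauchy--Schwarz inequality, the last integral is $O(\sqrt{\F/L})$. Now insert (\ref{id}) into $8\pi\F\ge4\int_{u>u_0}\theta I$.
\end{proof}

\subsection{The energy bounds}

\begin{theorem}\label{T1}
Asymptotically flat data with admissible parameters have total energy
\begin{equation}\label{main}
m\ge M_a(\rho,Q,P).
\end{equation}
\end{theorem}

\begin{proof}
Since $\eta\to1$ at infinity, the mass of $\tilde g$ is $m-\F$. By (P) we have $m-\F\ge c_\eps$, and in particular $\F\le m$. Let $\eps\to0$ and $L\to\infty$ in (\ref{flux}). This gives $m\ge c+Q\Phi(0)+P\Psi(0)$, which is $M_a$ by (\ref{first}).
\end{proof}

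\begin{theorem}\label{T2}
Consider data of type (ii) with admissible parameters. Let the dilaton and the lapse on $S$ have the values that they take at radius $r$ in the static dyon. Then
\[
k:=\frac1{8\pi r}\oint_SH\,dS\le k_*\qquad\text{and}\qquad E(S)\ge E_*(r).
\]
The static dyon attains both bounds.
\end{theorem}

\begin{proof}
In the metric $\tilde g$ the sphere $S$ is round, with radius $\tilde r=u_1^2r$ and mean curvature $\tilde H=u_1^{-2}(H+4\partial_\nu u/u_1)$. This is positive because $u$ attains its maximum on $S$. Using $\eta u=N$, we get from (P)
\[
k+\frac{\F}{Nr}=\tilde k\le\sqrt{1-2c_\eps/\tilde r}.
\]
So $\F$ is bounded, and the right-hand side tends to $e^{c\tau_1}$ as $\eps\to0$. Letting also $L\to\infty$, we obtain $k\le k_*$ from (\ref{flux}) and (\ref{Estar}).

The mean value of $rH/2$ over $S$ is $k$, and the function $k\mapsto1/k-k$ is convex and decreasing. Jensen's inequality applied to (\ref{ES}) gives $E(S)\ge\frac12Nr(1/k-k)\ge E_*(r)$.
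\end{proof}

\subsection{The case of equality}\label{equal}

\begin{theorem}\label{T3}
If $\Sigma$ is outermost, equality holds in Theorem \ref{T1} if and only if $(\M,g,\phi,D,B)$ is a slice $t={\rm const}$ of the static dyon.
\end{theorem}

\begin{proof}
The static slice has $R=8V$, and its horizon is outermost because $\dot r>0$. It gives equality by definition. Conversely, suppose that $m=M_a$.

\emph{Step 1: a lower floor.} Let $\mathcal K$ be a compact set outside which $u_->u_0$. We construct a floor with $b<u_0$ on $\mathcal K\setminus\Sigma$.

Let $G\ge0$ be smooth with compact support in $\M\setminus\Sigma$. As $\delta\to0$, the least-area enclosures for the metrics $(1-\delta G)g$ converge, together with their areas, to a least-area enclosure for $g$. This must be $\Sigma$. By the monotonicity formula they miss the support of $G$ when $\delta$ is small. For such $\delta$, every enclosing surface satisfies $\int(1-\delta G)\,dS\ge4\pi\rho^2$.

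This inequality is preserved under convex combinations. Take countably many functions $\delta_jG_j$ of this kind, supported in a fixed compact set, whose positivity sets cover $\mathcal K\setminus\Sigma$. With sufficiently rapidly decreasing weights $w_j>0$, the function $b=u_0(1-\sum w_j\delta_jG_j)^{1/4}$ is the required floor.

\emph{Step 2: the limiting equation.} Solve (\ref{pde}) for the floors $u_0$ and $b$ with the same $\Lambda$. By comparison, the first solution dominates the second. Along a sequence $\eps\to0$, $L\to\infty$ they converge in $C^1_{\rm loc}$, and weakly in $W^{2,4}_{\rm loc}$, to functions $u\ge u'$ on $\M_\infty$. We have $u\ge u_0$ and $\Delta u\le Vu$. Moreover $\Delta u=Vu$ where $u>u_0$, and $\Delta u'=Vu'$ where $u'>b$.

By (\ref{flux}) and $\F\le m-c_\eps$, both limits have flux $M_a-c$ at infinity. Hence $u-u'=o(|x|^{-1})$. Near infinity this difference is a nonnegative solution of $\Delta w=Vw$. If it were positive there, it would dominate a positive multiple of the subsolution $|x|^{-1}+|x|^{-3/2}$. So $u=u'$ near infinity.

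At any point of $\M\setminus\Sigma$ where $u=u'$ we have $u'>b$, and so $\Delta(u-u')\le V(u-u')$ nearby. By the strong maximum principle the set of such points is open, and therefore it is all of $\M\setminus\Sigma$. Thus $\Delta u=Vu$ throughout $\M\setminus\Sigma$. In particular, $V=0$ almost everywhere on $\M\cap\{u=u_0\}$.

\emph{Step 3: the fields.} The set $\Omega=\{u>u_0\}\subset\M_\infty$ is connected. Indeed, suppose it had a component not containing the asymptotically flat end. Let $w$ equal $u-u_0$ on that component and zero elsewhere. Then $w$ is bounded, nonnegative and subharmonic, so $\int\theta^2|\nabla w|^2\le4\int w^2|\nabla\theta|^2=O(1/L)$. This forces $w=0$.

Fatou's lemma applied to (\ref{flux}) gives $Z=0$ on $\Omega$. Since $u<1$ by the maximum principle, (\ref{XY}) shows that $s$ is constant on $\Omega$, and its value at infinity is zero. Therefore
\begin{equation}\label{fields}
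\phi=\phi_*(\tau),\qquad D=QN\nabla\tau,\qquad B=PN\nabla\tau\qquad\text{on }\Omega .
\end{equation}
Put $h=\int_{-\infty}^\tau N\,d\tau$ on $\Omega$ and $h=0$ elsewhere. This function is locally Lipschitz, and Step 2 gives $Q\nabla h=D$ almost everywhere on $\M$. So $h$ is smooth and harmonic on $\M$, and hence positive in the interior. Thus $\Omega$ contains $\M\setminus\Sigma$.

\emph{Step 4: the metric.} If $Q=P$, then $\phi=0$. We have Einstein--Maxwell data with an outermost horizon, $\rho^2>Q^2+P^2$ and $2m=\rho+(Q^2+P^2)/\rho$. By \cite[Theorem 1.1]{KWY}, such data are a canonical Reissner--Nordstr\"om slice, as required.

Let $Q\ne P$. On the part of $\Omega$ in the cylinder, $\partial_\xi\phi=0$ and $\dot\phi_*\ne0$ give $\partial_\xi\tau=0$. But $\nabla\tau$ is parallel to $D$, hence to $\partial_\xi$, so $\nabla\tau=0$ there. If $h$ were positive somewhere on $\Sigma$, then $\nabla h$ would vanish on an open part of $\Sigma$. Unique continuation would make $h$ constant on $\M$, which contradicts $Q>0$.

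Hence $u=u_0$ on $\Sigma$. It follows that $u$ is smooth on $\M$, and $\partial_\nu u=0$ on $\Sigma$ because $u$ has a minimum there in $\M_\infty$. So $(\M,u^4g)$ satisfies the hypotheses of (P), with boundary area $16\pi c^2$ and mass $c$. It is therefore a Schwarzschild slice. Since $u^2\nabla e^{c\tau}=c\nabla h$, the function $e^{c\tau}$ is harmonic for $u^4g$. It vanishes on $\Sigma$ and tends to $1$, so it is the Schwarzschild lapse. Then $\tau$ is the radial coordinate of (\ref{static}), and $u=u_*(\tau)$ together with (\ref{fields}) identifies the data with the static dyon.
\end{proof}

\subsection{Couplings greater than one}

For $Q=P$ the static dyon is the Reissner--Nordstr\"om black hole, and $M_a=\rho/2+Q^2/\rho$ for every $a$. When $a>1$ it can lower its energy by shedding charge. Related changes of behaviour at $a=1$ were found for extremal dyons in \cite{GGLP,CCPS}.

\begin{theorem}\label{T4}
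Let $a>1$ and $\sqrt2\,Q<\rho_1<\sqrt{1+a^2}\,Q$. There are asymptotically flat data with both charges equal to $Q$, an outermost horizon of radius $\rho\ge\rho_1$, and
\[
m<M_a(\rho_1,Q,Q)\le M_a(\rho,Q,Q).
\]
\end{theorem}

\begin{proof}
Take three non-extremal static black holes with charges $(Q_j,P_j)$ equal to $(Q-\delta,Q-\delta)$, $(\delta,0)$ and $(0,\delta)$, the first having radius $\rho_1$. The masses of the last two can be arbitrarily close to $\delta/\sqrt{1+a^2}$ \cite{GM,GHS}. Since $Q/\rho_1>1/\sqrt{1+a^2}$, for small $\delta$ we can make the sum of the three masses less than $M_a(\rho_1,Q,Q)$. This remains true when all their charges are multiplied by $1+\eps$ with $\eps$ small and $\rho_1$ fixed. We use these slightly more charged black holes.

Write their metrics as $\omega_j^4\,dx^2$ in isotropic coordinates, centred at three points $x_j$ whose norms and mutual distances are of order $d$. Continue each a little past its horizon, to a sphere of negative mean curvature. With $r_j=|x-x_j|$, we have $\omega_j\ge1$, and $\omega_j-1$ and $\phi_j$ are $O_3(1/r_j)$. Let $D_j$ and $B_j$ be the Euclidean Coulomb fields of the charges $Q_j$ and $P_j$. In Euclidean norms the constraint reads
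\[
-4\Delta\omega_j=|\nabla\phi_j|^2\omega_j+(1+\eps)^2\big(e^{2a\phi_j}|D_j|^2+e^{-2a\phi_j}|B_j|^2\big)\omega_j^{-3}.
\]

Put $\phi=\sum\phi_j$, $D_0=\sum D_j$, $B_0=\sum B_j$ and $\omega=1+\sum(\omega_j-1)+\omega_0$, where $\omega_0>0$ is the decaying solution of $-4\Delta\omega_0=C_0(d^2+|x|^2)^{-2}$. For fixed $C_0$, the function $\omega_0$ is $O(d^{-2})$ and contributes $O(1/d)$ to the mass. The data $(\omega^4dx^2,\phi,\omega^{-6}D_0,\omega^{-6}B_0)$ have divergence-free fields with the required charges. They satisfy (\ref{ec}) if
\begin{equation}\label{lich}
-4\Delta\omega\ge|\nabla\phi|^2\omega+\big(e^{2a\phi}|D_0|^2+e^{-2a\phi}|B_0|^2\big)\omega^{-3}.
\end{equation}

Every summand of $\omega$ is superharmonic. Where $r_j\le\ell d$, the terms not belonging to the $j$-th black hole change the right-hand side of (\ref{lich}) by $O(\ell^2+1/d)\,r_j^{-4}$. The factor $(1+\eps)^2$ provides a surplus of at least a constant times $\eps r_j^{-4}$, which covers this for small $\ell$ and large $d$. Elsewhere the right-hand side is at most $C(\ell)(d^2+|x|^2)^{-2}$ for large $d$, and we take $C_0=C(\ell)$. So (\ref{lich}) holds for large $d$, and $m<M_a(\rho_1,Q,Q)$.

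For large $d$ the three inner spheres still have negative mean curvature, so an outermost minimal surface encloses them. Since $\omega\ge\omega_1$, its area is at least $4\pi\rho_1^2$. Its exterior gives the required data. Finally, $\rho/2+Q^2/\rho$ increases for $\rho\ge\sqrt2\,Q$.
\end{proof}

\section{DISCUSSION}

The static dyon is distinguished by a variational property. For $a\le1$ it contains the least energy among all the data considered here, whatever their shape and however the charges are shared among the black holes. This does not depend on the choice of Tolman's complex alone. The inequality $k\le k_*$ in Theorem \ref{T2} says that the Brown--York energy $r(1-k)$ is minimized as well.

For $a=1$, Lemma \ref{L1} identifies the static dyon with the CLH solution, so $E_*(r)$ is the expression (\ref{rad}). The horizon equation $\rho^2-2M\sqrt{\rho^2+\lambda^2}+\beta=0$ gives $4M^2\rho^2=(\rho^2+2Q^2)(\rho^2+2P^2)$. For $\rho^2>2QP$, Theorem \ref{T1} therefore reads
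\[
m^2\ge\frac{(Q+P)^2}2+\frac{(\rho^2-2QP)^2}{4\rho^2}.
\]
The first term is the Bogomolny bound of \cite{KLOPV}, and the second is the optimal correction due to the horizon.

If the dilaton vanishes, a duality rotation makes $Q=P$, and Theorem \ref{T1} reduces to the inequality of Khuri, Weinstein and Yamada. Their theorem entered our argument only in the case of equality, so the inequality itself is here derived from Bray's.

Two questions remain open. For $a>1$ we have not located the exact boundary of the range of validity. For equal charges, the static dyon is the lightest configuration with at least its horizon area when $\rho\ge\sqrt2\,aQ$, and it is not when $\sqrt2\,Q<\rho<\sqrt{1+a^2}\,Q$. These two limits meet at $a=1$ and differ by less than a factor $\sqrt2$ for all $a>1$. Also, our proof uses condition (\ref{ec}) and a minimal horizon, so it does not cover general non-maximal slices.

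\end{document}
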